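\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\numberwithin{equation}{section}

\title{A Spectral Gap for Spinors by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adve and Giri that some tower of arithmetic spin hyperbolic surfaces has a uniform spectral gap for the Dirac operator. Our surfaces are the doubles of the finite covers of one pair of pants. Stokes' theorem and a one-dimensional Poincar\'e inequality show that each of them has gap at least $1/10$.
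\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented hyperbolic surface with a spin structure, and let $\D$ be its Dirac operator. Write $\lambda_0^{\spin}(X)$ for the least eigenvalue of $\D^*\D$, so that the spectral gap of $\D$ is $\sqrt{\lambda_0^{\spin}(X)}$. Covers always carry the pulled-back metric and spin structure. Adve and Giri \cite[Theorem~1.1]{AG} proved the following theorem, with an unspecified positive constant in place of $1/100$.

\begin{thm}[Main Theorem]\label{thm:main}
There is an arithmetic spin hyperbolic surface $\Sigma$ with a tower of finite covers
\[
\cdots\to\Sigma_2\to\Sigma_1\to\Sigma_0=\Sigma
\]
such that $\Sigma_n$ has genus $2^n+1$ and $\lambda_0^{\spin}(\Sigma_n)\geq 1/100$ for every $n$.
\end{thm}

The proof in \cite{AG} decomposes spinors on abelian covers into characters and shows that the twisted eigenvalues vary continuously. It then computes with divisors on a genus $2$ curve and two elliptic quotients to find a circle of characters with no twisted holomorphic spinors.

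We replace these steps by two inequalities on the cover itself. Our surfaces have a reflection with fixed set $\gamma$. Multiplying a spinor $u$ by its mirror image gives a $1$-form whose integral over $\gamma$ is $\int_\gamma|u|^2$. By Stokes' theorem, $u$ is small on $\gamma$ if $\D u$ is small. Since every point is close to $\gamma$, a Poincar\'e inequality then shows that $u$ is small everywhere. The one analytic result we quote for this is the Lichnerowicz formula.

\subsection{Relation to earlier work}

The spin structure we use is classical, and so is the argument that it has no harmonic spinors. In index theory this is the \emph{invertible double} \cite[Chapter~9]{BW}. On the double of a bordered Riemann surface, the corresponding vanishing theorem is due to Fay \cite[Chapter~VI]{Fay} for flat line bundles and to Alpay and Vinnikov \cite{AV} for flat unitary bundles. Zuevsky \cite{Zue} studies these bundles under unramified coverings. Eigenvalue bounds for the associated boundary problem appear in \cite{Rau} and, for simply connected planar domains, in \cite{BFSV}. What we add is an estimate that is uniform over all covers of one half of the double, and the observation that this yields Theorem~\ref{thm:main}. Arithmeticity is checked by the standard method for reflection groups, which \cite{AG} applies to a triangle group.

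\subsection{A gap for both functions and spinors}

Our estimate does not require the covers to be abelian. Applying it to expanders answers \cite[Question~1.3]{AG}.

\begin{cor}\label{cor:both}
The same $\Sigma$ has a tower of finite covers, with genus tending to infinity, on which $\lambda_0^{\spin}\geq 1/100$ and the first nonzero eigenvalue $\lambda_1$ of the Laplacian on functions is bounded away from zero.
\end{cor}

This is deduced in Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}.

\section{Setup and Preliminaries}

\subsection{Theta characteristics}

A spin structure on $X$ is the same as a \emph{theta characteristic}: a complex line bundle $S$ with an isomorphism from $S\otimes S$ to the canonical bundle $K$ \cite{Ati}. It is enough to give these data continuously, because the local square roots $\sqrt{dz}$ of coordinate differentials then serve as holomorphic frames for $S$. For $s,s'$ in one fiber of $S$, we write $ss'\in K$ for their product. The metric on $S$ is $|s|^2=|s^2(v)|$, where $v$ is any unit tangent vector, and the Levi-Civita connection induces a unitary connection $\nabla$ on $S$.

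\subsection{The Dirac operator}

We recall the standard description of $\D$; see \cite[Section~2]{Hit}. The complex spinor bundle is $S\oplus\overline S$. The operator $\D^*\D$ preserves the two summands and has the same spectrum on each. Hence $\lambda_0^{\spin}(X)$ is the minimum of $\|\D u\|^2$ over smooth sections $u$ of $S$ with $\|u\|=1$, where $\|\cdot\|$ is the $L^2$ norm on $X$. On $S$, the Dirac operator is $\overline\partial$ up to a bundle isomorphism. If the metric is locally $\rho^2|dz|^2$ and $u=f\sqrt{dz}$, then
\begin{equation}\label{eq:local}
|u|=\rho^{-1/2}|f|,\qquad |\D u|=2\rho^{-3/2}|\partial_{\bar z}f|.
\end{equation}
The Lichnerowicz formula \cite[Theorem~II.8.8]{LM} states that $\D^*\D=\nabla^*\nabla+\mathrm{scal}/4$. Here $\mathrm{scal}=-2$, so
\begin{equation}\label{eq:lich}
\|\nabla u\|^2=\|\D u\|^2+\tfrac12\|u\|^2.
\end{equation}

\section{The explicit construction}\label{sec:construction}

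Let $H$ be the regular right-angled hyperbolic hexagon, with sides numbered $1,\dots,6$ in cyclic order. Doubling $H$ along its odd sides gives a pair of pants $P$ with geodesic boundary. Doubling $P$ along its boundary gives a closed surface $\Sigma$ of genus $2$. Let $\sigma$ be the reflection of $\Sigma$ that exchanges the two halves. Its fixed set is $\gamma=\partial P$. Let $\tau$ be the unit tangent field of $\gamma$, oriented as the boundary of $P$.

We now double a spin structure. Since $P$ retracts to a graph, $K|_P$ is topologically trivial, so it has a square root $S$. Over $\sigma(P)$ take a second copy of $S$ with the conjugate scalar multiplication. For $s\in S_p$, denote its copy over $\sigma(p)$ by $js$. The copy is a square root of $K|_{\sigma(P)}$ under the rule
\begin{equation}\label{eq:j}
(js)^2=\overline{\sigma^*(s^2)}.
\end{equation}
At $p\in\gamma$ there is a vector $e\in S_p$ with $e^2(\tau)=1$, unique up to sign. Since $\sigma$ fixes $\tau$, also $(je)^2(\tau)=1$. Glue the two fibers over $p$ by the complex-linear map $e\mapsto je$. This map does not depend on the sign of $e$, is continuous in $p$, and respects squares. We obtain a theta characteristic $S$ on $\Sigma$. Setting $j(js)=s$ makes $j$ a continuous conjugate-linear involution of $S$ that covers $\sigma$ and satisfies \eqref{eq:j} everywhere. Over $\gamma$ we have $j(ae)=\bar ae$ for $a\in\C$, and therefore
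\begin{equation}\label{eq:positive}
(s\cdot js)(\tau)=|s|^2\qquad\text{for all } s\in S|_\gamma.
\end{equation}

If $P'\to P$ is a finite connected cover, then the double $X$ of $P'$ covers $\Sigma$, and the covering map commutes with the reflections. Thus $S$ and $j$ pull back to $X$. We keep the names $S,j,\sigma,\gamma,\tau$ on $X$, where now $\gamma=\partial P'$. Equations \eqref{eq:j} and \eqref{eq:positive} still hold.

\begin{thm}\label{thm:gap}
If $X$ is the double of a finite connected cover of $P$, then $\lambda_0^{\spin}(X)\geq1/100$.
\end{thm}

To obtain the tower, choose a surjection from the free group $\pi_1(P)$ onto $\Z$. Let $P_n$ be the cover of $P$ corresponding to the preimage of $2^n\Z$, and let $\Sigma_n$ be its double. Then $\Sigma_{n+1}$ covers $\Sigma_n$, and $\Sigma_n$ has degree $2^n$ over $\Sigma$, hence genus $2^n+1$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:gap} and the arithmeticity of $\Sigma$, which are proved in the next two sections.

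\section{Proof of spectral gap}

Let $X$ be the double of $P'$ as above, and let $u$ be a smooth section of $S$ on $X$. Write $\|u\|_\gamma$ for its $L^2$ norm on $\gamma$ with respect to arc length. We state two inequalities, deduce the theorem, and then prove them.

\begin{lem}\label{lem:stokes}
$\|u\|_\gamma^2\leq\|u\|\,\|\D u\|$.
\end{lem}

\begin{lem}\label{lem:poincare}
$\|u\|\leq\sqrt2\,\|u\|_\gamma+\frac1{\sqrt2}\|\nabla u\|$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gap} assuming Lemmas~\ref{lem:stokes} and~\ref{lem:poincare}]
Let $\|u\|=1$ and $\delta=\|\D u\|$. The two lemmas and \eqref{eq:lich} give
\[
1\leq\sqrt{2\delta}+\sqrt{\tfrac14+\tfrac12\delta^2}.
\]
If $\delta\leq 1/10$, the right side is less than $0.45+0.51<1$. Hence $\delta>1/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stokes}]
Let $v=j\circ u\circ\sigma$ be the mirror image of $u$. If $z$ is a holomorphic coordinate near $p$, then $w=\overline{z\circ\sigma}$ is one near $\sigma(p)$, and $j\sqrt{dw}=\pm\sqrt{dz}$ by \eqref{eq:j}. So if $u=\phi(w)\sqrt{dw}$ near $\sigma(p)$, then $v=\pm\overline{\phi(\bar z)}\sqrt{dz}$ near $p$. Thus $v$ is a smooth section of $S$. Since $\sigma$ is an isometry, \eqref{eq:local} gives
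\[
|v|=|u|\circ\sigma,\qquad |\D v|=|\D u|\circ\sigma.
\]
The product $uv$ is a $1$-form. If locally $u=f\sqrt{dz}$ and $v=g\sqrt{dz}$, then
\[
d(uv)=(g\,\partial_{\bar z}f+f\,\partial_{\bar z}g)\,d\bar z\wedge dz,
\]
so $|d(uv)|\leq|\D u||v|+|u||\D v|$ by \eqref{eq:local}. On $\gamma$ we have $(uv)(\tau)=|u|^2$ by \eqref{eq:positive}. Stokes' theorem now yields
\[
\|u\|_\gamma^2=\int_{P'}d(uv)\leq\int_{P'}\big(|\D u||v|+|u||\D v|\big)=\int_X|\D u||v|\leq\|\D u\|\,\|u\|.
\]
In the second equality, we used $\sigma$ to move the term $|u||\D v|$ to the other half of $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
The center of $H$, a vertex, and the midpoint of an adjacent side span a right triangle with acute angles $\pi/6$ and $\pi/4$. Its legs are the inradius $R$ and the half-side $\ell$ of $H$, so
\[
\cosh R=\frac{\cos(\pi/4)}{\sin(\pi/6)}=\sqrt2,\qquad
\cosh \ell=\frac{\cos(\pi/6)}{\sin(\pi/4)}=\sqrt{3/2}.
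\]
In particular, $\ell<R$ and $\sinh R=1$.

Join the center of $H$ to the midpoints of the odd sides. This cuts $H$ into three convex pentagons, each with an even side of $H$ as its base. Copies of these pentagons tile $X$, and their bases cover $\gamma$ exactly twice.

Fix one pentagon $Q$, with base $b$. Let $x$ be arc length along $b$, let $t$ be the distance from the line through $b$, and put $y=\sinh t$. The metric is $\cosh^2t\,dx^2+dt^2$, so the area element is $dx\,dy$ and $|\partial_y|\leq1$. Since $Q$ is convex and has right angles at both ends of $b$, it has the form
\[
Q=\{(x,y):x\in b,\ 0\leq y\leq h(x)\}.
\]
The vertices of $Q$ have $t=0$, $\ell$ or $R$, and the region $\{t\leq R\}$ is convex. Hence $h\leq\sinh R=1$.

Set $G(x)^2=\int_0^{h(x)}|\nabla u|^2\,dy$. Integrating in $y$ and applying Cauchy--Schwarz, we get
\[
|u(x,y)|\leq|u(x,0)|+\sqrt y\,G(x)\qquad\text{on } Q.
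\]
Because $h\leq1$, the squares of the two terms on the right have integrals over $Q$ at most $\int_b|u|^2$ and $\frac12\int_Q|\nabla u|^2$, respectively. Summed over all pentagons, these bounds become $2\|u\|_\gamma^2$ and $\frac12\|\nabla u\|^2$. The triangle inequality in $L^2(X)$ finishes the proof.
\end{proof}

\section{An explicit uniformization}

\begin{prop}
Let $q=2(x_1^2+x_1x_2+x_2^2)-x_3^2$. Then $\Sigma=\Gamma\backslash\mathbb H^2$ for a subgroup $\Gamma$ of finite index in $\SO_q(\Z)^+$. In particular, $\Sigma$ and its finite covers are arithmetic.
\end{prop}

\begin{proof}
Use the hyperboloid model in $\C\times\R$ with the form $|z|^2-t^2$, and center $H$ at $(0,1)$. Let $\zeta=e^{\pi i/3}$. After a rotation, the outward unit normals to the sides of $H$ are $e_k=(\alpha\zeta^k,\beta)$ with $\alpha,\beta>0$ and $\alpha^2-\beta^2=1$. Adjacent sides are perpendicular, so $\alpha^2/2=\beta^2$. Hence $e_k=(\sqrt2\,\zeta^k,1)$.

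These vectors lie in the lattice $\Lambda=\sqrt2\,\Z[\zeta]\times\Z$, on which the bilinear form is integral and the quadratic form is $q$. The reflections $\xi\mapsto\xi-2\langle\xi,e_k\rangle e_k$ therefore preserve $\Lambda$, and they generate a subgroup $W$ of the discrete group $\mathrm O_q(\Z)$. Since $W$ has the compact fundamental domain $H$, it has finite index in $\mathrm O_q(\Z)$. By its construction as a repeated double, $\Sigma=\Gamma\backslash\mathbb H^2$, where $\Gamma$ is the kernel of the map $W\to(\Z/2)^2$ sending the odd reflections to $(1,0)$ and the even ones to $(0,1)$. This group preserves orientation and has index $4$ in $W$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Adding a gap for functions}\label{app}

We quote two facts about expanders.
\begin{enumerate}
\item The Cayley graphs of $\SL_2(\Z/3^n)$ with generators
$A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
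$B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
form an expander family. This is a standard consequence of Selberg's $3/16$ theorem, as $\langle A,B\rangle$ has finite index in $\SL_2(\Z)$; see \cite[Chapter~4]{Lub}.
\item A family of finite normal covers of a closed Riemannian manifold $M$ has $\lambda_1$ bounded away from zero if the Cayley graphs of the deck groups, taken with respect to a fixed finite generating set of $\pi_1(M)$, form an expander family \cite{Bro}, \cite[Theorem~4.3.2]{Lub}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
Send two free generators of $\pi_1(P)$ to $A$ and $B$. The kernels of the resulting surjections $\pi_1(P)\to\SL_2(\Z/3^n)$ define a tower of covers of $P$. Their doubles $X_n$ form a tower over $\Sigma$ with genus tending to infinity, and $\lambda_0^{\spin}(X_n)\geq1/100$ by Theorem~\ref{thm:gap}.

Folding $\Sigma$ along $\gamma$ is a retraction $\Sigma\to P$, and $X_n$ is the normal cover defined by the composition $\pi_1(\Sigma)\to\pi_1(P)\to\SL_2(\Z/3^n)$. Choose a finite generating set of $\pi_1(\Sigma)$ containing the two generators of $\pi_1(P)$. The resulting Cayley graphs are obtained from those in (1) by adding edges, so they are expanders. Now apply (2).
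\end{proof}

\end{document}
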